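\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Skew}{Skew}

\begin{document}

\title[Skew morphisms and exact products of cyclic groups]{The classification of skew morphisms of cyclic groups and of exact products of two cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

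\begin{abstract}
We classify the skew morphisms of every finite cyclic group. They are given, without repetition, by one formula with two parameters, and we count them for every $n$. More generally, for all $n$ and $m$ we classify and count the exact factorisations $G=\langle a\rangle\langle b\rangle$ with distinguished generators of orders $n$ and $m$. Equivalently, we classify and count the regular dessins on every complete bipartite graph $K_{m,n}$. The method is to encode the factorisation in a commutative ring structure on $G'$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{skew morphism} of $\Z_n=\Z/n\Z$ is a permutation $\sigma$ that fixes $0$ and satisfies
\[
\sigma(i+i')=\sigma(i)+\sigma^{\pi(i)}(i')\qquad(i,i'\in\Z_n)
\]
for some \emph{power function} $\pi$, whose values are taken modulo the order of $\sigma$. Jajcay and \v Sir\'a\v n \cite{JS} introduced skew morphisms, for arbitrary groups, in order to study regular Cayley maps. Bachrat\'y, Conder and Verret \cite{BCV} classified them for simple groups, and pointed out that the problem was open for cyclic groups. It has remained one of the main open problems of the subject; see \cite{BH,Hu4}.

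The cyclic case is part of an older problem. An \emph{exact triple of type $(n,m)$} is a triple $(G,a,b)$ with
\[
G=\langle a\rangle\langle b\rangle,\qquad \langle a\rangle\cap\langle b\rangle=1,\qquad |a|=n,\quad |b|=m.
\]
Isomorphisms of triples must preserve $a$ and $b$. These are the Zappa--Sz\'ep products of two finite cyclic groups, whose study goes back at least to Douglas \cite{Dou}. Their isomorphism classes correspond to the regular dessins on $K_{m,n}$, and to reciprocal pairs of skew morphisms \cite{FHNSW}. Skew morphisms of $\Z_n$ correspond to the triples in which $\langle b\rangle$ is core-free. We solve both problems.

\subsection*{Previous results}
Kov\'acs and Nedela proved a decomposition theorem under a coprimality hypothesis \cite{KN1}, and classified the skew morphisms of $\Z_{p^e}$ for odd primes $p$ \cite{KN2}. Conder and Tucker \cite{CT} classified the regular Cayley maps of cyclic groups, and Bachrat\'y and Jajcay \cite{BJ} the coset-preserving skew morphisms. Du and Hu \cite{DH} determined the skew product groups of cyclic $2$-groups. Bachrat\'y \cite{Ba} settled $n=2^en'$ with $e\le4$ and $n'$ odd and square-free. Hu \cite{Hu4} treated kernels of index four. For general $n$, the strongest result is the recursive characterisation of Bachrat\'y and Hagara \cite{BH}. It builds skew morphisms from the list of all smaller ones, and yields a census for $n\le2000$.

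For exact triples, Jones \cite{Jo}, completing work with Du, Kwak, Nedela and \v Skoviera, classified those that have an automorphism interchanging $a$ and $b$. Without this symmetry, the classification is known when $n$ and $m$ are powers of the same prime $p$. For odd $p$ it is due to Hu, Nedela and Wang \cite{HNW}. For $p=2$, the metacyclic case is due to Cai and Hu (see \cite{Hu2}), and the non-metacyclic case to Hu \cite{Hu2}, using work of Janko \cite{Ja}. See also \cite{X1,X2}.

\subsection*{New results}
For an element $z$ of a finite commutative ring, write
\[
[t]_z=1+z+\dots+z^{t-1},\qquad [0]_z=0 .
\]
If $z$ is a unit, its \emph{period} $\per(z)$ is the least $t>0$ with $[t]_z=0$.

Let $I\in\Z_n$, let $r=n/\gcd(n,I)$, and let $x\in\Z_r$. Call the pair $(I,x)$ \emph{admissible} if the following hold in $\Z_r$.
\begin{enumerate}
\item[(A1)] $[n]_x=0$, and $y:=1-[I]_x$ is a unit. Put $m=\per(y)$.
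\item[(A2)] $x^I\equiv1$ modulo every prime divisor of $r$.
\item[(A3)] $[J]_y=1-x$ for some $J\in\Z_m$ with $rJ\equiv0\pmod m$. (Such a $J$ is unique.)
\end{enumerate}

\begin{mainthm}\label{A}
Let $(I,x)$ be admissible. For each $i\in\Z_n$ there is a unique $t(i)\in\Z_r$ with $[t(i)]_{x^I}=[i]_x$, and
\[
\sigma_{I,x}(i)=i-t(i)\,I
\]
is a skew morphism of $\Z_n$, of order $m$, with power function $\pi(i)=1-t(i)J$. Every skew morphism of $\Z_n$ equals $\sigma_{I,x}$ for exactly one admissible pair.
\end{mainthm}

We also solve the admissibility conditions explicitly, and this gives the number $\Skew(n)$ of skew morphisms of $\Z_n$. A \emph{labelling} of a finite set of primes assigns to each $p$ in the set a pair $(\alpha(p),\beta(p))$ of positive divisors of $p-1$. Given a labelling, put $A=\lcm_p\alpha(p)$ and $B=\lcm_p\beta(p)$. Let $\nu_p$ be the $p$-adic valuation. In the counting formulas, at a given prime $p$, we abbreviate
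\begin{equation}\label{abbr}
\begin{gathered}
\alpha=\alpha(p),\qquad \beta=\beta(p),\qquad e=\nu_p(n),\\
i=\nu_p(A),\qquad j=\nu_p(B),\qquad \bar\imath=\max(1,i),\qquad \bar\jmath=\max(1,j).
\end{gathered}
\end{equation}
Let $\phi$ be Euler's function, let $t^+=\max(0,t)$, and let $\one_{P}$ be $1$ if $P$ holds and $0$ otherwise. Put
\[
T_p(H,g)=\sum_{h=0}^{H}\phi(p^h)\,p^{(h-g)^+},
\]
which is $0$ when $H<0$.

\begin{mainthm}\label{B}
For every $n\geq 1$ we have $\Skew(n)=\sum\prod_{p\mid n}W_p$, where the sum is over the labellings of the prime divisors of $n$ with $A\mid n$. For odd $p$,
\[
W_p=\begin{cases}
T_p(e-\bar\imath,\bar\jmath)&\text{if }\alpha=\beta=1,\\
\phi(\beta)\,T_p(e-1,j)&\text{if }\alpha=1<\beta\text{ and }i=0,\\
\phi(\alpha)\,\bigl(T_p(e-i,1)-1\bigr)&\text{if }\beta=1<\alpha\text{ and }j=0,\\
0&\text{otherwise,}
\end{cases}
\]
and
\[
W_2=T_2\bigl(\min\{e-\bar\imath,\max(1,e-2)\},\,\max(2,j)\bigr)
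+\one_{i\le1}\,2\,T_2(e-3,\bar\jmath-1)+\one_{j\le1}\bigl\lfloor 4^{\,e-\bar\imath}/6\bigr\rfloor .
\]
\end{mainthm}

Both theorems come from the solution of the general problem.

\begin{mainthm}\label{C}
Let $n,m\ge1$. The isomorphism classes of exact triples of type $(n,m)$ correspond bijectively to the choices, for each prime $p\mid nm$, of one member of the explicit list in Theorem~\ref{list}, subject to the divisibility conditions \eqref{glue}. The multiplication in the group is given by \eqref{mult}. The number of classes is given by Theorem~\ref{count}.
\end{mainthm}

Theorem~\ref{C} classifies triples, which is what the applications to dessins and skew morphisms require. It produces every exact product of two finite cyclic groups, but we do not decide when two different triples have isomorphic underlying groups.

Apart from the standard dictionary between skew morphisms and factorisations, the only outside result we use is It\^o's theorem \cite{Ito}: \emph{a product of two abelian subgroups has abelian derived subgroup.} Viewing the derived subgroup of a two-generator metabelian group as a cyclic module is a standard device, and the operation $\circ$ below is a form of the circle operation of a radical ring. Our labellings are analogous to the labelled graphs of primes in \cite{Jo}.

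\section{Geometric sums}

Rings are finite and commutative with $1$, and the zero ring is allowed. A ring is \emph{cyclic} if it is $\Z_r$ for some $r\geq1$. We write $o(s)$ for the additive order of $s$. We shall often use
\[
[t+1]_z=1+z[t]_z,\qquad z^t=1+(z-1)[t]_z,\qquad [2t]_z=(1+z)[t]_{z^2}.
\]
If $z$ is a unit, the first identity shows that the elements $[t]_z$ form the cycle through $0$ of the permutation $s\mapsto1+zs$. So $\per(z)$ exists, and $[t]_z=[t']_z$ if and only if $t\equiv t'\pmod{\per(z)}$. If $[n]_z=0$, then $z^n=1$, and $[t]_z$ makes sense for $t\in\Z_n$.

For a prime $p$, put $\pp=p$ if $p$ is odd and $\pp=4$ if $p=2$. When $r$ is a power of $p$, call the elements of $1+\pp\Z_r$ \emph{principal}.

\begin{lemma}\label{sums}
Let $r>1$ be a power of $p$, and let $z\in\Z_r$ be a unit.
\begin{enumerate}
\item[(a)] If $z$ is principal, then $[t]_z$ is a unit multiple of $t$. Hence $\per(z)=r$, and $t\mapsto[t]_z$ permutes $\Z_r$.
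\item[(b)] If $z$ is not principal and $p$ is odd, then $\per(z)$ is the multiplicative order of $z$.
\item[(c)] If $z$ is not principal and $p=2$, so that $r\ge4$ and $z\equiv-1\pmod4$, then $\per(z)=2\,o(1+z)$. Moreover $[t]_z$ is odd for odd $t$, and divisible by $4$ for even $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $z\equiv1\pmod\pp$ we have the familiar equality $\nu_p([t]_z)=\nu_p(t)$, which gives (a). In (b), $z-1$ is a unit. For (c), use $[2t]_z=(1+z)[t]_{z^2}$ and apply (a) to $z^2$.
\end{proof}

\begin{lemma}\label{fix}
Let $r$ be a power of $p$, and let $I,J\ge0$ be divisible by $\gcd(\pp,r)$. Then there is exactly one pair of principal elements $x,y\in\Z_r$ with $[I]_x=1-y$ and $[J]_y=1-x$.
\end{lemma}

\begin{proof}
If $r\le\pp$, the pair is $(1,1)$. Otherwise $\pp$ divides $I$ and $J$, so the maps $z\mapsto1-[I]_z$ and $z\mapsto1-[J]_z$ preserve the set of principal elements. For principal $z,z'$ we have $[I]_z-[I]_{z'}=(z-z')g$ with $g\equiv\binom I2\equiv0\pmod p$, and likewise for $J$. So some iterate of the composite map $x\mapsto1-[J]_{1-[I]_x}$ is constant on principal elements. The composite therefore has exactly one principal fixed point, which is found by iterating from $1$.
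\end{proof}

\section{Exact triples as rings}

Given elements $x,y$ of a ring $R$, put
\[
\kappa=(1-x)(1-y),\qquad s\circ s'=s+s'-\kappa ss'.
\]
The operation $\circ$ is commutative and associative, with identity $0$.

\begin{definition}
A \emph{datum of type $(n,m)$} consists of a ring $R$, elements $x,y$ that generate $R$, and maps $k\colon R\to\Z_n$ and $l\colon R\to\Z_m$, such that
\begin{enumerate}
\item[(D1)] $[n]_x=[m]_y=0$;
\item[(D2)] $[k(s)]_x=(1-y)s$ and $[l(s)]_y=(1-x)s$ for all $s\in R$;
\item[(D3)] $(k,l)\colon(R,\circ)\to\Z_n\times\Z_m$ is an injective homomorphism.
\end{enumerate}
An isomorphism of data is a ring isomorphism respecting $x,y,k,l$. Interchanging $(x,k)$ with $(y,l)$ gives the \emph{transposed} datum, which has type $(m,n)$.
\end{definition}

\begin{theorem}\label{ring}
Isomorphism classes of exact triples of type $(n,m)$ correspond bijectively to isomorphism classes of data of type $(n,m)$. Under this correspondence $G'\cong(R,+)$, and
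\begin{equation}\label{mult}
b^ja^i=a^{\,i-k(s)}\,b^{\,j-l(s)},\qquad\text{where } s=[i]_x[j]_y .
\end{equation}
\end{theorem}

\begin{proof}
\emph{An auxiliary group.} Let $R$ be a ring generated by elements $x,y$ that satisfy (D1). Write its additive group multiplicatively, as $c^R=\{c^s:s\in R\}$ with $c=c^1$. Form $U_0=c^R\rtimes\langle a\rangle$, where $|a|=n$ and $a^{-1}c^sa=c^{xs}$. Then $(ac^s)^i=a^ic^{[i]_xs}$, and in particular $(ac)^n=1$. So $a\mapsto ac$, $c^s\mapsto c^{ys}$ defines an endomorphism $\theta$ of $U_0$. We have $\theta^j(a)=ac^{[j]_y}$, so $\theta^m=1$. Form $U=U_0\rtimes\langle b\rangle$, where $|b|=m$ and $bgb^{-1}=\theta(g)$.

Since $c=a^{-1}bab^{-1}$ and $x,y$ generate $R$, we have $U=\langle a,b\rangle$ and $U'=c^R$. Also
\begin{equation}\label{comm}
b^ja^i=a^ic^{[i]_x[j]_y}b^j .
\end{equation}
Each $g\in U$ is uniquely of the form $a^ic^sb^j$ with $i\in\Z_n$, $s\in R$, $j\in\Z_m$, and then
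\[
bgb^{-1}=a^ic^{[i]_x+ys}b^j,\qquad a^{-1}ga=a^ic^{xs+[j]_y}b^j .
\]
Hence
\begin{equation}\label{centre}
a^ic^sb^j\text{ is central}\iff [i]_x=(1-y)s\ \text{ and }\ [j]_y=(1-x)s .
\end{equation}
If $g'=a^{i'}c^{s'}b^{j'}$ is central, then $x^{i'}=1+(x-1)[i']_x=1-\kappa s'$, and therefore
\begin{equation}\label{circ}
(a^ic^sb^j)\,g'=a^ic^sg'b^j=a^{i+i'}c^{s\circ s'}b^{j+j'} .
\end{equation}

\emph{From a triple to a datum.} Let $(G,a,b)$ be an exact triple. By It\^o's theorem $G'$ is abelian, so its automorphisms $x\colon g\mapsto a^{-1}ga$ and $y\colon g\mapsto bgb^{-1}$ commute. Let $R$ be the subring of $\operatorname{End}(G')$ that they generate. As $G'$ is the normal closure of $c=a^{-1}bab^{-1}$, it is a faithful cyclic module over the commutative ring $R$. So $s\mapsto c^s:=s(c)$ is an isomorphism $(R,+)\to G'$.

The relation $bab^{-1}=ac$ implies \eqref{comm} in $G$. Taking $(i,j)=(n,1)$ and $(1,m)$ gives (D1). So $U$ is defined, and there is a natural epimorphism $U\to G$. Its kernel $K$ meets $U'$ trivially, and is therefore central. Define $k$ and $l$ by the equation $c^s=a^{-k(s)}b^{-l(s)}$ in $G$. Then $(k,l)$ is injective, and
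\begin{equation}\label{K}
K=\{a^{k(s)}c^sb^{l(s)}:s\in R\}.
\end{equation}
Now \eqref{centre} and \eqref{circ} give (D2) and (D3), and \eqref{comm} gives \eqref{mult}. By \eqref{mult}, the datum determines the triple up to isomorphism.

\emph{From a datum to a triple.} Given a datum, define $K\subseteq U$ by \eqref{K}. By \eqref{centre} and \eqref{circ}, it is a central subgroup of order $|R|$. It meets $U'$ trivially, because $(k,l)$ is injective. The group $G=U/K$ has order $nm$, and in it $a^ic^sb^j=a^{i-k(s)}b^{j-l(s)}$. So $(G,a,b)$ is an exact triple of type $(n,m)$, and its datum is the given one.
\end{proof}

The proof also shows the following, by \eqref{centre} and \eqref{circ}.

\begin{lemma}\label{gens}
If \textup{(D1)} and \textup{(D3)} hold, then it suffices to check \textup{(D2)} on a generating set of the group $(R,\circ)$.
\end{lemma}

For any datum we put
\[
I=k(1),\qquad J=l(1).
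\]
By (D2), $y=1-[I]_x$ and $x=1-[J]_y$. Also $1-\kappa s=x^{k(s)}$ is a unit for every $s$. Hence
\begin{equation}\label{basic}
R=\Z[x]=\Z[y],\qquad\text{and $\kappa$ is nilpotent.}
\end{equation}

\section{Separating the primes}

A \emph{$p$-block} of type $(n,m)$ is a datum of type $(n,m)$ in which $|R|$ is a power of the prime $p$, possibly $1$. When $p$ is fixed, we write
\[
e=\nu_p(n),\quad f=\nu_p(m),\quad d=\min(e,f),\quad N=p^e,\quad M=p^f .
\]
We identify $\Z_N$ with the Sylow $p$-subgroup of $\Z_n$ by the Chinese remainder theorem. \emph{Thus an element of $\Z_N$ is always represented by an integer divisible by $n/N$.} We do the same for $\Z_M\le\Z_m$.

For a $p$-block, $k(R)\le\Z_N$ and $l(R)\le\Z_M$. Its \emph{indices} are
\[
u=|\Z_N:k(R)|,\qquad v=|\Z_M:l(R)|.
\]
Its \emph{label} $(\alpha,\beta)$ consists of the $p'$-parts of $\per(x)$ and $\per(y)$. If $p\nmid nm$, the only $p$-block has $R=0$.

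\begin{proposition}\label{product}
Taking direct products gives a bijection from the families described below to the data of type $(n,m)$, all up to isomorphism. A family consists of one $p$-block for each $p\mid nm$, with labels $(\alpha(p),\beta(p))$ and indices $u(p),v(p)$, such that
\begin{equation}\label{glue}
\lcm_p\alpha(p)\ \Big|\ \prod_p u(p)\qquad\text{and}\qquad \lcm_p\beta(p)\ \Big|\ \prod_p v(p).
\end{equation}
\end{proposition}

\begin{proof}
A finite ring is the product of its primary components $R_p$, and $(R,\circ)=\prod(R_p,\circ)$. Generation by $x,y$, and the conditions (D1) and (D3), hold for $R$ exactly when they hold for every $R_p$. By Lemma~\ref{gens}, (D2) need only be checked for $s\in R_q$, for each prime $q$.

The $R_q$-component of this condition is (D2) for $R_q$. For $p\ne q$, its $R_p$-component says that $\per(x_p)\mid k(s)$ and $\per(y_p)\mid l(s)$, where $x_p,y_p$ are the components of $x,y$ in $R_p$. Now $\per(x_p)$ divides $n$, and $k(s)$ is divisible by the $q'$-part of $n$. So $\per(x_p)\mid k(s)$ for all $s\in R_q$ if and only if the $q$-part of $\alpha(p)$ divides $u(q)$. The same argument applies to $l$.
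\end{proof}

\section{The blocks}

First consider \emph{cyclic blocks}, those with $R=\Z_r$. By \eqref{basic} we have $\kappa\in p\Z_r$. If $p=2$ then $\kappa\in4\Z_r$, since $x$ and $y$ are units. So $w=1-\kappa$ is principal. As $s\circ1=1+ws$, the $t$-th $\circ$-power of $1$ is $[t]_w$. By Lemma~\ref{sums}(a), $(R,\circ)$ is cyclic with generator $1$, and
\begin{equation}\label{kl}
k([t]_w)=tI,\qquad l([t]_w)=tJ .
\end{equation}
By Lemma~\ref{gens}, a cyclic $p$-block is therefore the same as a tuple $(r,x,y,I,J)$, where $(I,J)\in\Z_N\times\Z_M$ has order $r$, and $x,y\in\Z_r$ satisfy
\begin{equation}\label{cyc}
[n]_x=[m]_y=0,\qquad [I]_x=1-y,\qquad [J]_y=1-x,\qquad \kappa\in p\Z_r .
\end{equation}

\begin{theorem}\label{list}
Up to isomorphism, the $p$-blocks of type $(n,m)$ are the following, and each occurs exactly once.

\smallskip\noindent\textbf{Cyclic blocks.}
\begin{enumerate}
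\item[(F1)] Any $p$. Choose $(I,J)\in p\Z_N\times p\Z_M$ of order $r\le p^d$. If $p=2$ and $r\ge4$, require that $(I,J)\in4\Z_N\times4\Z_M$. Take the principal elements $x,y$ given by Lemma~\ref{fix}.
\item[(F2)] $p$ odd and $e\ge1$. Put $r=N$. Choose $J\in\Z_M$ with $NJ=0$, and $y\in\Z_r$ with $y^m=1$ and $y\not\equiv1\pmod p$. Put $x=1-[J]_y$, and let $I\in\Z_N$ be the unique solution of $[I]_x=1-y$.
\item[(F3)] $p=2$. Choose $J\in2\Z_M$ with $NJ=0$ such that $r:=\max(N/2,o(J))\ge4$. Choose $y\in\Z_r$ with $y\equiv-1\pmod4$ and $2\,o(1+y)\le M$. Put $x=1-[J]_y$, and choose one of the $N/r$ solutions $I\in\Z_N$ of $[I]_x=1-y$.
\item[(F2$^*$)] The transposes of the blocks \textup{(F2)} of type $(m,n)$.
\item[(F3$^*$)] The transposes of the blocks \textup{(F3)} of type $(m,n)$.
\end{enumerate}

\noindent\textbf{Non-cyclic blocks.}
\begin{enumerate}
\item[(F4)] $p$ odd and $d\ge1$. Choose units $\eta\in\Z_N$ and $\xi\in\Z_M$, both different from $1$ and of order prime to $p$, with $\eta^m=1$ and $\xi^n=1$. Put $R=\Z_N\times\Z_M$, $x=(1,\xi)$, $y=(\eta,1)$, and
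\[
k(s_1,s_2)=(1-\eta)s_1,\qquad l(s_1,s_2)=(1-\xi)s_2 .
\]
\item[(F5)] $p=2$ and $d\ge3$. If $e\ge f$, choose a cyclic block $(N/2,x_0,y_0,I,J_0)$ of type $(n,m/2)$ with $I\equiv J_0\equiv2\pmod4$, and one of the two lifts $J\in\Z_M$ of $J_0$. Put $R=\Z_{N/2}\oplus\Z_2\epsilon$ with $\epsilon^2=0$, and $x=x_0+\epsilon$, $y=y_0+\epsilon$. Define $(k,l)$ on generators of $(R,\circ)$ by
\[
1\mapsto(I,J),\qquad \epsilon\mapsto(0,M/2).
\]
If $e<f$, take the transposes of these blocks of type $(m,n)$.
\item[(F6)] $p=2$ and $d\ge4$. Put
\[
R=\{(s_1,s_2)\in\Z_{N/2}\times\Z_{M/2}:s_1\equiv s_2\ (\mathrm{mod}\ 2)\},\quad x=(1,-1),\quad y=(-1,1).
\]
Choose one of the $16$ pairs of additive homomorphisms $\chi,\chi'\colon R\to\Z_2$, and put
\[
k(s)=2s_1+\tfrac N2\chi(s),\qquad l(s)=2s_2+\tfrac M2\chi'(s).
\]
\end{enumerate}

\noindent\textbf{Invariants.} A cyclic block has $u=N/o(I)$ and $v=M/o(J)$; here $u=1$ in \textup{(F2)}, and $u=2$ in \textup{(F3)}. In \textup{(F4)}, $u=v=1$. In \textup{(F5)} and \textup{(F6)}, $u=v=2$.

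The label is $(1,1)$, with three exceptions. In \textup{(F2)}, $\beta$ is the order of $y$ modulo $p$. In \textup{(F2$^*$)}, $\alpha$ is the order of $x$ modulo $p$. In \textup{(F4)}, $\alpha$ and $\beta$ are the orders of $\xi$ and $\eta$.

In \textup{(F4)--(F6)}, the group $(R,\circ)$ is not cyclic.
\end{theorem}

\begin{proof}
\textbf{Step 1: cyclic blocks.}
We solve \eqref{cyc}. The block with $r=1$ belongs to (F1), so let $r>1$.

Suppose that $x$ and $y$ are both principal. By Lemma~\ref{sums}(a), $[n]_x=[m]_y=0$ means that $r\le p^d$, and the two other equations force $\gcd(\pp,r)$ to divide $I$ and $J$. By Lemma~\ref{fix}, we obtain exactly (F1).

Otherwise, after transposing if necessary, $y$ is not principal. We first show that $x=1-[J]_y$ is principal.
\begin{itemize}
\item If $p$ is odd, then $[m]_y=0$ means that $y^m=1$. For any $J\in\Z_M$, the element $y^J$ then has $p$-power order. So $p$ divides $[J]_y=(y^J-1)/(y-1)$.
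\item If $p=2$, then $r\ge4$, and $[m]_y=0$ means that $2\,o(1+y)\le M$. By Lemma~\ref{sums}(c), $x$ is a unit exactly when $J$ is even, and then $4$ divides $[J]_y$.
\end{itemize}
So $[n]_x=0$ means that $r\mid N$, and $[I]_x=1-y$ has $N/r$ solutions $I\in\Z_N$. Modulo $r$, each is a unit multiple of $1-y$. Thus $o(I)=N$ if $p$ is odd, while $I\equiv2\pmod4$ and $o(I)=N/2$ if $p=2$. The only remaining condition is $r=\max(o(I),o(J))$. We obtain exactly (F2) and (F3). The labels follow from Lemma~\ref{sums}.

\medskip\noindent\textbf{Step 2: non-cyclic blocks, $p$ odd.}
Write $R$ as a product of local rings. By \eqref{basic}, in each factor $1-x$ or $1-y$ is nilpotent. Let $S$ be the product of the factors in which $1-x$ is nilpotent.

We claim that $S$ is cyclic. If not, then since $S=\Z[x]$, it has a quotient $\F_p[\delta]/(\delta^2)$ in which $x=1+\delta$. In this quotient $[t]_x=t+\binom t2\delta$. As $p$ is odd, this never equals $\delta$. By (D2), the ideal generated by $1-y$ does not contain $\delta$, so it is zero. But then $y=1$ and $-\delta=1-x=[J]_y\in\F_p$, a contradiction.

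So $1-x$ is nilpotent in at most one local factor, and that factor is cyclic. The same holds for $1-y$. Since $R$ is not cyclic,
\[
R=\Z_{r_1}\times\Z_{r_2},\qquad x=(x_1,\xi),\qquad y=(\eta,y_2),
\]
where $r_1,r_2>1$, the elements $x_1,y_2$ are principal, and $1-\xi$, $1-\eta$ are units. By (D1), $r_1\mid N$.

Apply the first equation of (D2) to $s=(1,0)$. Its first component shows that $p\nmid k(s)$. So $k(s)$ has order $N$, and as the $\circ$-order of $s$ divides $r_1$, we get $r_1=N$. Its second component gives $\xi^{k(s)}=1$, so the order of $\xi$ is prime to $p$. Now apply the same equation to $s=(0,1)$. The first component gives $k(s)=0$, and the second then gives $y_2=1$.

Symmetrically, $r_2=M$, the order of $\eta$ is prime to $p$, and $x_1=1$. Now (D1) and (D2) force the description in (F4).

Conversely, in (F4) the elements $1-\xi$ and $1-\eta$ are units, $x$ generates $R$, and $\kappa=0$. The axioms follow, once we note that $[k(s)]_\xi=0$ because $n/N$ divides $k(s)$, and similarly that $[l(s)]_\eta=0$. The invariants are as stated.

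\medskip\noindent\textbf{Step 3: structure of a non-cyclic block, $p=2$.}
By \eqref{basic}, in every residue field of $R$ one of $x,y$ equals $1$, and each of them generates the field. So the field is $\F_2$, and $x=y=1$ in it. Thus $R$ is local, with maximal ideal $\mm=(2,1-x)=(2,1-y)$.

We have $R/2R=\F_2[\delta]/(\delta^h)$ with $x=1+\delta$, and $h\ge2$ since $R$ is not cyclic. In this ring $1-y$ generates the ideal $(\delta)$. Suppose that $h\ge3$. Modulo $\delta^3$, the values of $[t]_x$ are $0$, $1$, $\delta$ and $1+\delta+\delta^2$. They do not include $\delta^2$, contrary to (D2). So $h=2$.

Modulo $2R$ we now have $x=y=1+\delta$ and $x^2=y^2=1$, and $[t]_x=[t]_y$ runs through $0,1,\delta,1+\delta$ with period $4$. Hence $d\ge2$, all values of $k$ and $l$ are even, and $I\equiv J\equiv2\pmod4$. In particular $u=v=2$. Also $1-y=(1+x)[I/2]_{x^2}$ is a unit multiple of $1+x$, and symmetrically. So we may put
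\[
X=(1+x)R=(1-y)R,\qquad Y=(1+y)R=(1-x)R.
\]
These ideals are non-zero, and $X+Y=\mm$.

By (D2), $X$ is exactly the set of elements $[2t]_x=(1+x)[t]_{x^2}$. So $\per(x)=2|X|$. Since $[t]_{x^2}\equiv t\pmod{2R}$, we have $X=\Z(1+x)+2X$, so $X$ is additively cyclic. In the same way $\per(y)=2|Y|$ and $Y$ is additively cyclic. In particular, the label is $(1,1)$.

By Nakayama's lemma, $\mm X$ is a proper subgroup of the cyclic group $X$. So $\kappa\in\mm X\subseteq2X\subseteq2\mm$. Hence $s\circ s=2s-\kappa s^2$ is a unit multiple of $2s$. By induction,
\begin{equation}\label{orders}
\text{the $2^t$-th $\circ$-power of $s$ is a unit multiple of $2^ts$.}
\end{equation}
Each element therefore has the same order in $(R,+)$ as in $(R,\circ)$, and these abelian groups are isomorphic. Since $|R/2R|=4$, both are isomorphic to $\Z_r\times\Z_{r'}$ with $r=o(1)\ge r'\ge2$. Transposing if necessary, assume from now on that $e\ge f$. Then $r$, being the order of $(I,J)$, equals $N/2$.

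The image of $(k,l)$ has rank two, so it contains $(N/2,0)$ and $(0,M/2)$. Let $z_1$ and $z_2$ be their preimages. They generate the additive group $\{s:2s=0\}$. By (D2), $(1-x)z_1=0$ and $(1-y)z_2=0$. Since $\mm=(2,1-x)=(2,1-y)$, it follows that
\begin{equation}\label{socle}
\mm s=0\quad\text{whenever } 2s=0 .
\end{equation}

\medskip\noindent\textbf{Step 4: the case $r'=2$.}
By \eqref{orders} and \eqref{socle}, the $(r/2)$-th $\circ$-power of $1$ is the element $r/2$ of $R$. So $k(r/2)=(r/2)I\ne0$, whereas $k(z_2)=0$. Hence $\epsilon:=z_2$ is not in the prime subring, and $R=\Z_r\oplus\Z_2\epsilon$. As $\mm\ne0$, \eqref{socle} shows that $\epsilon$ is not a unit, and then that $\epsilon^2=0$. By \eqref{basic}, $x=x_0+\epsilon$ and $y=y_0+\epsilon$ for odd $x_0,y_0\in\Z_r$.

It remains to decide which odd $x_0,y_0$, and which $I\equiv J\equiv2\pmod4$, give a block on this ring. For any such choice, $\kappa=(1-x_0)(1-y_0)$ and $s\circ\epsilon=s+\epsilon$. So $(R,\circ)$ is the direct product of the cyclic groups generated by $1$ and $\epsilon$, of orders $r$ and $2$. As $o(J)\le o(I)=r$, the assignment in (F5) defines an injective homomorphism. Next,
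\[
[t]_x=[t]_{x_0}+\tbinom t2\epsilon,\qquad [t]_y=[t]_{y_0}+\tbinom t2\epsilon .
\]
So (D2) at $s=1$ says that $[I]_{x_0}=1-y_0$ and $[J]_{y_0}=1-x_0$. At $s=\epsilon$ it says that $[m/2]_y=0$, that is, $[m/2]_{y_0}=0$ and $8\mid m$. Given this, (D1) says that $[n]_{x_0}=0$. These are the conditions \eqref{cyc} for type $(n,m/2)$, together with $f\ge3$. By Lemma~\ref{gens}, we obtain exactly (F5).

\medskip\noindent\textbf{Step 5: the case $r'\ge4$.}
Now the image of $(k,l)$ contains $(N/4,0)$ and $(0,M/4)$. Let $s$ be the preimage of $(N/4,0)$. By (D2), $(1-x)s=0$. So
\[
z_1=s\circ s=2s=(1+x)s\in X .
\]
Since $1-y$ is a unit multiple of $1+x$, we get $[k(s)]_x=(1-y)s\ne0$. On the other hand $[k(z_1)]_x=0$ by \eqref{socle}. As $\per(x)$ is a power of $2$, it equals $N/2$, and so $|X|=N/4$. Symmetrically, $z_2\in Y$ and $|Y|=M/4$.

The cyclic groups $X$ and $Y$ have different involutions, so $X\cap Y=0$. Thus $R$ is the fibre product of $R/Y$ and $R/X$ over $R/\mm=\F_2$. In $R/Y$ we have $x=1$ and $y=-1$, so this ring is cyclic, of order $2|X|=N/2$. Likewise $R/X=\Z_{M/2}$, with $x=-1$ and $y=1$. So $(R,x,y)$ is as in (F6). Here $r'=M/4$, so $d\ge4$.

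For this ring, $x$ is a generator, (D1) holds, and $\kappa=0$. Condition (D2) says that $k(s)\equiv2s_1\pmod{N/2}$ and $l(s)\equiv2s_2\pmod{M/2}$. The homomorphisms satisfying these congruences are those listed in (F6). All of them are injective. Indeed, an element $s$ of the kernel has $2s=0$. It then lies in $2R$, because $d\ge4$. So $\chi(s)=\chi'(s)=0$, which forces $s=0$.

\medskip
Finally, the cases in Steps 1--5 are mutually exclusive, and in each of them the parameters have been recovered from the datum. So no block is listed twice.
\end{proof}

Theorem~\ref{ring}, Proposition~\ref{product} and Theorem~\ref{list} together prove the classification in Theorem~\ref{C}. The count is carried out in Section~\ref{counting}.

\section{Skew morphisms}

We recall the standard dictionary; see \cite{KN1}, \cite{CJT} or \cite[Section~1]{BCV}. An exact triple of type $(n,m)$ defines a skew morphism $\sigma$ of $\Z_n$ by
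\[
ba^i=a^{\sigma(i)}b^{\pi(i)} .
\]
On the cosets $a^i\langle b\rangle$, the element $a$ acts as $i\mapsto i+1$, and $b$ acts as $\sigma$. Conversely, for any skew morphism $\sigma$, these two permutations form an exact triple in which $\langle\sigma\rangle$ is core-free. So the skew morphisms of $\Z_n$ of order $m$ correspond bijectively to the isomorphism classes of exact triples of type $(n,m)$ with $\langle b\rangle$ core-free.

\begin{lemma}\label{corefree}
The subgroup $\langle b\rangle$ is core-free if and only if $k$ is injective and $\per(y)=m$. In that case the ring $R$, and hence the group $G'$, is cyclic.
\end{lemma}

\begin{proof}
By \eqref{mult}, $b^j$ acts on the cosets as
\begin{equation}\label{powers}
i\mapsto i-k([i]_x[j]_y).
\end{equation}
If $k$ is injective and $\per(y)=m$, this map moves $i=1$ unless $m\mid j$. So the core is trivial.

Conversely, suppose that the core is trivial. By \eqref{powers}, $\per(y)=m$. Suppose that $k(s)=0$. Then $c^s\in\langle b\rangle$, and $(1-y)s=0$ by (D2). Since $R=\Z[y]$, we get $Rs=\Z s$. So $\langle c^s\rangle$ is normal in $G$, and $s=0$. Thus $k$ is injective, and $(R,\circ)$ is cyclic. This excludes the blocks (F4)--(F6), so $R$ is cyclic.
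\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $(I,x)$ satisfies (A1) and (A2). Put $w=x^I$, so that $w=1+(x-1)[I]_x=1-\kappa$. Then $w$ is principal modulo every prime power dividing $r$. For odd primes this is (A2), and for the prime $2$ it holds because $x$ and $y$ are units. By Lemma~\ref{sums}(a) and the Chinese remainder theorem, $t\mapsto[t]_w$ is an isomorphism $(\Z_r,+)\to(\Z_r,\circ)$. In particular, $t(i)$ exists and is unique.

If (A3) also holds, then \eqref{kl} defines homomorphisms $k$ and $l$ on $(\Z_r,\circ)$, and $k$ is injective since $o(I)=r$. By Lemma~\ref{gens} we have a datum of type $(n,m)$. By Lemma~\ref{corefree}, $\langle b\rangle$ is core-free in its triple. Taking $j=1$ in \eqref{mult} gives the stated formulas for $\sigma$ and $\pi$.

Conversely, take the datum of a skew morphism of order $m$. By Lemma~\ref{corefree}, $R=\Z_r$ for some $r$, the map $k$ is injective, and $m=\per(y)$. The element $1$ generates $(R,\circ)$, as it does so in every block. So $o(I)=r$ and $rJ=0$. Now (A1) and (A3) follow from (D1) and (D2), and (A2) holds because $\kappa$ is nilpotent. Hence $(I,x)$ is admissible, and it gives back the datum.

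Different admissible pairs give non-isomorphic data, and so different skew morphisms.
\end{proof}

Hu \cite[Problem~1.1]{Hu4} asks for the skew morphisms of $\Z_n$ with a prescribed value of either of two invariants. One is the index $\tau$ of the kernel $\{i:\pi(i)=1\}$. The other is the least $\omega\ge1$ with $\pi(\sigma^\omega(i))=\pi(i)$ for all $i$. Both can be read off from our parameters.

\begin{corollary}
For $\sigma_{I,x}$, the invariant $\tau$ is the period of $x$ modulo $o(J)$, and $\omega$ is the period of $y$ modulo $\tau/\gcd(\tau,I)$.
\end{corollary}

\begin{proof}
The map $t\mapsto[t]_w$ is a permutation modulo each divisor of $r$. So $\pi(i)=\pi(i')$ if and only if $[i]_x\equiv[i']_x\pmod{o(J)}$. This gives $\tau$, and shows that $\pi(i)=\pi(i')$ if and only if $i\equiv i'\pmod\tau$.

By \eqref{powers}, $\sigma^j(i)=i-tI$, where $[t]_w=[i]_x[j]_y$. The number $\tau'=\tau/\gcd(\tau,I)$ divides $r$. So $\tau\mid tI$ if and only if $\tau'\mid[i]_x[j]_y$. This holds for all $i$ if and only if $\tau'\mid[j]_y$.
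\end{proof}

\section{Counting}\label{counting}

By Theorem~\ref{list}, both entries of the label of a $p$-block divide $p-1$. Provided that $\alpha\mid n$ and $\beta\mid m$, the parameters of the $p$-blocks with label $(\alpha,\beta)$ depend only on $N,M,\alpha,\beta$.

Fix a labelling, and use the notation \eqref{abbr}. Condition \eqref{glue} says that $A\mid n$, that $B\mid m$, and that at each prime
\begin{equation}\label{local}
p^i\mid u,\qquad p^j\mid v .
\end{equation}
For a cyclic block, \eqref{local} means that $I\in p^i\Z_N$ and $J\in p^j\Z_M$. Thus, once the labelling is fixed, the blocks can be chosen independently.

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemma~\ref{corefree}, we must count, over all $m$, the data with $m=\per(y)$ in which every block is cyclic with $o(I)=r$. For $p\nmid n$ the block then has $r=1$ and label $(1,1)$.

Fix a labelling of the primes dividing $n$, with $A\mid n$. The period of $y$ is the least common multiple of its periods in the blocks. So $m=\per(y)$ says that, at every prime,
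\[
M=\max(p^j,\mu),
\]
where $\mu$ is the $p$-part of the period of $y$ in the $p$-block. This implies $B\mid m$. For $p\nmid n$ it leaves exactly one choice of $M$. For $p\mid n$ we count the pairs consisting of $M$ and a block.

We use one observation repeatedly. If $\mu=p^h$ and $g\ge j$, then there are $p^{(h-g)^+}$ elements $J\in p^g\Z_M$, and all of them satisfy $o(J)\le\mu\le r$.

\emph{Family} (F1). Here $\mu=r=p^h$, and there are $\phi(p^h)$ elements $I$ of this order. The conditions on $I$ say that $h\le e-\bar\imath$, and also that $h\le\max(1,e-2)$ if $p=2$. The number of $J$ is $p^{(h-\bar\jmath)^+}$ for odd $p$. For $p=2$ it is $2^{(h-\max(2,j))^+}$; this is also correct for $h\le1$, where $J=0$. Summing over $h$ gives the first case of $W_p$ and the first term of $W_2$.

\emph{Family} (F2). Here $u=1$, so we need $i=0$. For $0\le h\le e-1$ there are $\phi(\beta)\phi(p^h)$ units $y\in\Z_N$ of order $\beta p^h$. Each has $\mu=p^h$ and allows $p^{(h-j)^+}$ values of $J$. The total is $\phi(\beta)T_p(e-1,j)$.

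\emph{Family} (F2$^*$). Here $v=1$, so we need $j=0$. We have $M=\mu=r=p^h$ with $1\le h\le e-i$. There are $\phi(p^h)$ choices of $I$ and $\phi(\alpha)p^{h-1}$ choices of $x$, and these determine $y$ and $J$. The total is $\phi(\alpha)(T_p(e-i,1)-1)$.

\emph{Family} (F3). Here $u=2$, so we need $i\le1$, and $r=o(I)=N/2\ge4$. For $0\le h\le e-3$ there are $\phi(2^h)$ choices of $y$ with $o(1+y)=2^h$. Each has $\mu=2^{h+1}$, and allows $2^{(h+1-\bar\jmath)^+}$ values of $J$ and then two values of $I$. The total is $2T_2(e-3,\bar\jmath-1)$.

\emph{Family} (F3$^*$). Here $v=2$, so we need $j\le1$. As $y$ is principal, $M=\mu=r=2^h$, with $2\le h\le e-\bar\imath$. There are $2^{h-1}$ choices of $I$ and $2^{h-2}$ choices of $x$, and these determine $y$ and $J$. The total is $\sum_{h=2}^{e-\bar\imath}2^{2h-3}=\lfloor4^{e-\bar\imath}/6\rfloor$.
\end{proof}

To count all exact triples, put
\[
Q_t(g,g')=p^{\min(t,(e-g)^+)+\min(t,(f-g')^+)} .
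\]
This is the number of elements of order at most $p^t$ in $p^g\Z_N\times p^{g'}\Z_M$. Also put
\[
E(e,f,g)=\one_{e\ge3}\,2^{\min(e-2,f)+\min(e-1,f-g)}+\one_{2\le e\le f-g}\,2^{2e-3}.
\]

\begin{theorem}\label{count}
The number of isomorphism classes of exact triples of type $(n,m)$, and hence of regular dessins on $K_{m,n}$, is $\sum\prod_{p\mid nm}V_p$. The sum is over the labellings of the prime divisors of $nm$ with $A\mid n$ and $B\mid m$. For odd $p$,
\[
V_p=\begin{cases}
Q_d(\bar\imath,\bar\jmath)&\text{if }\alpha=\beta=1,\\
\phi(\beta)\,Q_d(1,j)&\text{if }\alpha=1<\beta,\ e\ge1,\ i=0,\\
\phi(\alpha)\,Q_d(i,1)&\text{if }\beta=1<\alpha,\ f\ge1,\ j=0,\\
\phi(\alpha)\phi(\beta)&\text{if }\alpha,\beta>1,\ d\ge1,\ i=j=0,\\
0&\text{otherwise.}
\end{cases}
\]
For $p=2$ we have $V_2=1$ if $d=0$. If $d\ge1$, then with $i'=\max(2,i)$ and $j'=\max(2,j)$,
\begin{align*}
V_2={}&Q_1(\bar\imath,\bar\jmath)+Q_d(i',j')-Q_1(i',j')
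+\one_{i\le1}E(e,f,\bar\jmath)+\one_{j\le1}E(f,e,\bar\imath)\\
&+\one_{i\le1}\one_{j\le1}\bigl(\one_{d\ge3}\,2^{2d-3}+16\cdot\one_{d\ge4}\bigr).
\end{align*}
\end{theorem}

\begin{proof}
We count the $p$-blocks with the given label that satisfy \eqref{local}.

For odd $p$, the four cases are (F1), (F2), (F2$^*$) and (F4). In (F2) there are $\phi(\beta)p^{\min(e-1,f)}$ choices of $y$ and $p^{\min(e,f-j)}$ choices of $J$, and the product is $\phi(\beta)Q_d(1,j)$. Family (F2$^*$) is symmetric, and the counts for (F1) and (F4) are immediate.

Let $p=2$. If $d=0$, only the block with $r=1$ occurs, so let $d\ge1$. Family (F1) contributes $Q_1(\bar\imath,\bar\jmath)$ blocks with $r\le2$, and $Q_d(i',j')-Q_1(i',j')$ blocks with $r\ge4$.

Family (F3) requires $i\le1$. For $r=N/2$ we need $e\ge3$. There are then $2^{\min(e-3,f-1)}$ choices of $y$, $2^{\min(e-1,f-\bar\jmath)}$ of $J$, and two of $I$. For $r=N$ we need $o(J)=N$, so $2\le e\le f-\bar\jmath$. There are then $2^{e-2}$ choices of $y$, $2^{e-1}$ of $J$, and one of $I$. The total is $E(e,f,\bar\jmath)$. Family (F3$^*$) is symmetric.

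Families (F5) and (F6) require $i,j\le1$, and (F6) has $16$ members. For (F5), assume that $N\ge M\ge8$. We count the cyclic blocks of type $(n,m/2)$ with $I\equiv J_0\equiv2\pmod4$. They have $r=N/2\geq4$, so none lies in (F1). Family (F3) gives
\[
\min(N/8,M/4)\cdot(M/8)\cdot2
\]
of them. This is $M^2/16$ if $N>M$, and $M^2/32$ if $N=M$. Family (F3$^*$) needs $r\le M/2$, that is $N=M$, and then gives $(N/8)(N/4)=M^2/32$ more. So there are always $M^2/16$ such blocks. With the two lifts of $J_0$, family (F5) has $M^2/8=2^{2d-3}$ members.
\end{proof}

\section{Examples and comparison with known cases}

Nothing in this section is used in the proofs.

\subsection*{A skew morphism}
For $n=9$ and $(I,x)=(2,4)$ we find $r=9$, $y=5$, $m=6$ and $J=2$. Theorem~\ref{A} gives $\sigma=(1\;8\;7\;2\;4\;5)(3\;6)$.

\subsection*{Prime powers}
For odd $p$ and $e\geq1$, Theorem~\ref{B} gives
\[
\Skew(p^e)=T_p(e-1,1)+(p-2)T_p(e-1,0)=\frac{(p-1)(p^{2e-1}-p^{2e-2}+2)}{p+1},
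\]
which is the formula of Kov\'acs and Nedela \cite{KN2}. For $e\ge3$ it gives $\Skew(2^e)=(7\cdot4^{e-2}+8)/6$. We believe that this special value is due to Bachrat\'y, and claim no priority for it.

For odd $p$, Theorem~\ref{count} gives $p^{2e-2}$ triples of type $(p^e,p^e)$, and $p^{2e-1}$ of type $(p^e,p^f)$ with $1\le e<f$, in agreement with \cite{HNW}. For type $(2^e,2^f)$, the number of blocks with $I\equiv J\equiv2\pmod4$ is $2^{2e-2}+16$ if $e=f\ge4$, and $3\cdot2^{2f-3}+16$ if $e>f\ge4$. These are the numbers of non-metacyclic triples found by a different method in \cite{Hu2}.

\subsection*{Composite orders}
For $n=42$, the labels $(1,1)$, $(1,2)$, $(1,3)$ and $(1,6)$ at the prime $7$ contribute $4$ each. The labels $(2,1)$, $(3,1)$ and $(6,1)$ contribute $24$, $12$ and $12$. So $\Skew(42)=64$. Since $W_2$ takes the same value for all $i,j\le1$, we also get
\[
\Skew(2^e3^g)=\Skew(2^e)\cdot\frac{13\cdot9^{g-1}+3}{4}\qquad(e,g\ge1).
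\]

\subsection*{A general bound}
In an admissible pair, $I$ has order $r$ and $x$ is a unit of $\Z_r$. So for every $n$,
\[
\Skew(n)\le\sum_{r\mid n}\phi(r)^2\le n\,\phi(n).
\]
The powers of $2$ show that this bound is attained up to a constant factor infinitely often.

\end{document}
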